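\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\begin{center}
{\Large\textbf{Cyclotomic tori have no parametrizations\\ of uniformly bounded degree}}
\end{center}
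\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.} We prove that the cyclotomic tori $T_n$ have no
birational parametrizations of uniformly bounded degree. For suitable $n$, we also exclude
non-canonical centers of small dimension on these tori. We do not decide Voskresenskii's
conjecture that every $T_n$ is rational.}

\tableofcontents

\section{Introduction}

\subsection{Rationality of tori and Main Theorem}

Let $T$ be an algebraic torus over a field $k$. Whether $T$ is stably rational can be read
off from its character lattice (see \cite{Vo98}). No such criterion is known for
rationality. Voskresenskii conjectured that the two properties are equivalent (see
\cite[Remark~2.10]{FHY} for a recent account). For cyclic splitting fields, and hence over
finite fields, the basic examples are the following.

\begin{definition}
Let $L/k$ be a cyclic extension of square-free degree $n>1$. The \emph{cyclotomic torus}
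$T_n$ is the quotient of $\mathrm{R}_{L/k}\Gm$ by the subtorus generated by all
$\mathrm{R}_{L'/k}\Gm$ with $k\subset L'\subsetneq L$. The quotient map is denoted by
$\pi\colon \mathrm{R}_{L/k}\Gm\to T_n$.
\end{definition}

The character lattice of $T_n$ is isomorphic to $\ZZ[\zeta_n]$. Thus $T_n$ has dimension
$\varphi(n)$, and it is isomorphic to the common kernel of the norm maps to the fields
$L'$. Write $\sigma(n)$ for the sum of the divisors of $n$. It is known that
$T_n\times\Aff^r$ is rational for
\begin{equation}\label{eq:overhead}
r=\sum_{a\mid n,\ \mu(n/a)=-1}a=\frac{\sigma(n)-\varphi(n)}{2}
\end{equation}
(see \cite{Vo98}, \cite{DW04}). Therefore Voskresenskii's conjecture contains

\begin{conjecture}[{\cite{Vo98}, \cite{RS03}}]\label{conj:V}
The torus $T_n$ is rational over $k$.
\end{conjecture}

Rubin and Silverberg based torus cryptography on this statement (\cite{RS03}). Over a
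finite field, a birational parametrization stores a general point of $T_n$ in $\varphi(n)$
coordinates instead of $n$. Conjecture~\ref{conj:V} is obvious for prime $n$, since $T_n$
is then open in the projective space $\PP(L)$. The next case is due to Klyachko.

\begin{theorem}[{\cite{Kl88}}]\label{thm:Klyachko}
If $n$ is a product of two primes, then $T_n$ is rational.
\end{theorem}

The formulas behind these results are very simple. We measure their complexity as follows.

\begin{definition}\label{def:degree}
A \emph{parametrization of $T_n$ with $r$ extra variables} is a birational map
$\psi\colon\Aff^{\varphi(n)+r}\dashrightarrow T_n\times\Aff^r$ over $k$. For an integer
$e\geq 1$, it has \emph{degree at most $e$} if
$$
\psi=\left(\pi\Big(\frac{P_1}{P_2}\Big),\ \frac{Q_1}{Q_0},\ldots,\frac{Q_r}{Q_0}\right),
$$
where the $P_i$ are polynomials over $L$, the $Q_j$ are polynomials over $k$, and all of
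them have degree at most $e$.
\end{definition}

Every parametrization has this form for some $e$ (Remark~\ref{rem:lift}).

\begin{example}
For prime $n$, an affine chart of $\PP(L)$ is a parametrization of degree one. For $n=pq$,
write $L=A\otimes_k B$, where $A$ and $B$ have degrees $p$ and $q$. Florence's proof of
Theorem~\ref{thm:Klyachko} in \cite{Fl} parametrizes $T_n$ by $\pi(x/y)$, where $x$ and $y$
run over affine subspaces of $U\otimes B$ and $A\otimes V$ for suitable $U\subset A$ and
$V\subset B$. The degree is again one, however large $p$ and $q$ are.
\end{example}

It is natural to hope for formulas of the same kind for every $n$, possibly with extra
variables. We show that they do not exist.

\begin{main}
Let $k$ be an arbitrary field. If $T_n$ has a parametrization of degree at most $e$ with
$r$ extra variables, then
$$
\sigma(n)+3\varphi(n)\leq (4e+2)\,n+2(e-1)(r+1).
$$
\end{main}

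If $n$ is the product of all primes up to a growing bound, then Mertens' theorem gives
$\sigma(n)\sim c\,n\log\log n$ with $c=1.08\ldots$. This yields

\begin{corollary}\label{cor:main}
Let $n$ be the product of the first $s$ primes.
\begin{enumerate}
\item[(1)] For large $s$, the torus $T_n$ has no parametrization of degree one, with any
number of extra variables.
\item[(2)] For large $s$, it has no parametrization of degree at most $\frac14\log\log n$
without extra variables.
\item[(3)] For fixed $e\geq 2$ and large $s$, every parametrization of degree at most $e$
has more than $\frac{\sigma(n)}{2e}$ extra variables.
\end{enumerate}
\end{corollary}

Thus, in bounded degree, the number \eqref{eq:overhead} cannot be lowered by more than a
constant factor. We know of no earlier lower bound of this type for $T_n$.

Maps of arbitrary degree are the subject of the method of maximal singularities
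(\cite{IM71}, \cite{Co95}). Suppose that $k$ has characteristic zero and $n$ is even. Then
$T_n$ is the open orbit of a terminal toric Fano variety $X_n$ whose class group over $k$
has rank one (Section~\ref{sec:polytope}). By the Noether--Fano inequality, a birational
map $X_n\dashrightarrow\PP^{\varphi(n)}$ over $k$ that is not biregular is given by a
mobile linear system $\mathcal{M}\sim_{\QQ}-bK_{X_n}$ such that the log pair
$(X_n,\frac1b\mathcal{M})$ is not canonical. For example, $X_6$ is a sextic del Pezzo
surface, and its rationality is proved by blowing up a point of $T_6$. Our second result
shows that nothing similar can be done when $n$ has enough small prime factors. Put
$$
\theta(m)=\prod_{p\mid m}p^{\frac{1}{p-1}}\Big(1-\frac1p\Big).
$$
Since $\log\theta(m)\geq\sum_{p\mid m}\frac{\log p-1}{p-1}$, this function is unbounded on
even square-free integers.

\begin{theorem}\label{thm:centers}
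Let $k$ have characteristic zero, and suppose that $n$ has an even divisor $m$ with
$\theta(m)\geq 1100$. Let $\mathcal{M}\sim_{\QQ}-bK_{X_n}$ be a mobile linear system over
an algebraic closure of $k$. Then every irreducible component of the locus in $T_n$ where
$(X_n,\frac1b\mathcal{M})$ is not canonical has dimension greater than
$\frac{\varphi(n)}{2\varphi(m)}$.
\end{theorem}

These results fall short of disproving Conjecture~\ref{conj:V}. Parametrizations of large
degree, centers of large dimension and centers in the toric boundary are not excluded.

\subsection{Plan of the proofs}

Main Theorem is obtained in three steps.

\medskip
\textbf{Step 1.} We compare the units on the two sides of a parametrization. This
determines the difference of the Galois sets of exceptional divisors. The comparison goes
back to Swan (\cite{Sw69}) and Voskresenskii (\cite{Vo98}). For surfaces, the same
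difference was studied by Lin, Shinder and Zimmermann (\cite{LSZ}). In our case, M\"obius
inversion forces many non-free orbits (Lemma~\ref{lem:orbits}).

\medskip
\textbf{Step 2.} A divisor in a non-free orbit cannot be sent to the boundary of the torus.
Hence it is a component of the Jacobian (Lemma~\ref{lem:interior}).

\medskip
\textbf{Step 3.} We bound the degree of the Jacobian in terms of $e$
(Section~\ref{sec:proof}).

\medskip
Theorem~\ref{thm:centers} is proved independently in Section~\ref{sec:centers}. As in
Zhuang's work \cite{Zh20}, we turn a non-canonical center into an isolated zero of a
multiplier ideal and apply Nadel vanishing. On a torus, we may do this for every translate
of the Newton polytope. The outcome is a lower bound on the volume of this polytope, and
the anticanonical polytope of $X_n$ is too small to meet it.

\subsection{Notations}

The following notations are used throughout.

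\begin{itemize}
\item $G=\mathrm{Gal}(L/k)$, $T=T_n$ and $d=\varphi(n)$.
\item $M\subset\ZZ[G]$ is the character lattice of $T$. It consists of the elements $u$
with $\sum_{h\in H}hu=0$ for every non-trivial subgroup $H\subset G$.
\item $\chi^u$ is the function on $T_L$ given by $u\in M$. The group $G$ acts on functions
semi-linearly, and $g(\chi^u)=\chi^{gu}$.
\item $N=\mathrm{Hom}(M,\ZZ)$. We identify it with $\ZZ[\zeta_n]$ so that a generator of
$G$ acts as multiplication by $\zeta_n$.
\item $\boldsymbol{\mu}_n\subset N$ is the set of $n$-th roots of unity.
\item Volumes are normalized so that the lattice in question has covolume $1$.
\end{itemize}

\begin{remark}\label{rem:lift}
The kernel $S$ of $\pi$ has character lattice $\ZZ[G]/M$. Since $M^H=0$ for every
non-trivial subgroup $H$, the torus $S$ is flasque. A flasque torus with cyclic splitting
field has $H^1(K,S)=0$ for every field $K\supset k$ (\cite{EM75}, \cite{CTS77}). Hence
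every rational map from an affine space to $T$ lifts to $\mathrm{R}_{L/k}\Gm$.
\end{remark}

\section{Exceptional divisors}

In this section, we fix a birational map over $k$
$$
\psi\colon\PP=\PP^{d+r}\dashrightarrow Y=T\times\PP^r,
$$
and we extend scalars to $L$. Let $\mathcal{A}$ be the set of prime divisors on $\PP_L$
that $\psi$ does not map birationally onto divisors of $Y_L$. Let $\mathcal{B}$ be the
analogous set of prime divisors on $Y_L$ for $\psi^{-1}$. Both are finite $G$-sets.

\subsection{Counting orbits}

Put $\epsilon=1$ if $r=0$, and $\epsilon=0$ otherwise.

\begin{lemma}\label{lem:units}
In the ring of rational representations of $G$, we have
$$
[\QQ\mathcal{A}]-[\QQ\mathcal{B}]=[M\otimes\QQ]+\epsilon[\QQ].
$$
\end{lemma}

\begin{proof}
Let $K$ be the common function field of $\PP_L$ and $Y_L$, and let $\mathcal{C}$ be the set
of their common prime divisors. Denote by $\mathcal{U}$ and $\mathcal{W}$ the kernel and
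the cokernel of the divisor map $K^*/L^*\to\ZZ\mathcal{C}$.

Let $(V,\mathcal{S})$ be either $(\PP_L,\mathcal{A})$ or $(Y_L,\mathcal{B})$. The divisor
map factors through $\mathrm{Div}(V)=\ZZ\mathcal{C}\oplus\ZZ\mathcal{S}$. This gives an
exact sequence of finitely generated $G$-modules
$$
0\to\mathcal{O}(V)^*/L^*\to\mathcal{U}\to\ZZ\mathcal{S}\to\Cl(V)\to\mathcal{W}\to 0.
$$
We compute $[\mathcal{U}\otimes\QQ]-[\mathcal{W}\otimes\QQ]$ from it. For $V=\PP_L$ we get
$[\QQ\mathcal{A}]-[\QQ]$. For $V=Y_L$ the torus is split, and we get
$[M\otimes\QQ]+[\QQ\mathcal{B}]-(1-\epsilon)[\QQ]$. Comparing the two answers proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $a$ divide $n$. If $\mu(n/a)=1$, then $\mathcal{A}$ contains an orbit of length $a$. If
$\mu(n/a)=-1$ and $a>1$, then so does $\mathcal{B}$. In particular, at least
$$
\frac{\sigma(n)+\varphi(n)}{2}-n
$$
divisors in $\mathcal{A}$ have non-trivial stabilizers.
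\end{lemma}

\begin{proof}
Let $\rho_a$ be the class of the permutation representation on the transitive $G$-set of
length $a$. Then $\rho_a=\sum_{a'\mid a}[\QQ(\zeta_{a'})]$, where the summands are distinct
irreducible representations. Hence the classes $\rho_a$ are linearly independent, and
M\"obius inversion gives
$$
[M\otimes\QQ]=[\QQ(\zeta_n)]=\sum_{a\mid n}\mu(n/a)\rho_a .
$$
By Lemma~\ref{lem:units}, the numbers of orbits of length $a$ in $\mathcal{A}$ and in
$\mathcal{B}$ have difference $\mu(n/a)$ for $a>1$, and $\mu(n)+\epsilon$ for $a=1$. This
proves the first two assertions.

Since $n$ is square-free, $\mu(n/a)=\pm1$ for every $a\mid n$. Thus the sum of the divisors
$a$ with $\mu(n/a)=1$ is $\frac12(\sigma(n)+\varphi(n))$. Among them, only $a=n$
corresponds to a free orbit.
\end{proof}

\subsection{Divisors with non-trivial stabilizers}

\begin{lemma}\label{lem:interior}
Suppose that $\Gamma\in\mathcal{A}$ has a non-trivial stabilizer $H$. Then $\psi$ is a
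morphism to $Y_L$ near the generic point of $\Gamma$, and it is not \'etale at this point.
\end{lemma}

\begin{proof}
The map $\psi$ is defined over $k$, and $\Gamma$ is $H$-invariant. For $u\in M$, we
therefore have
$$
|H|\cdot\ord_\Gamma(\psi^*\chi^u)
=\ord_\Gamma\Big(\psi^*\prod_{h\in H}\chi^{hu}\Big)=\ord_\Gamma(1)=0 .
$$
So every character pulls back to a unit at the generic point of $\Gamma$, which means that
the first component of $\psi$ is a morphism to $T_L$ there. The second component is also a
morphism there, because $\PP^r$ is proper.

An \'etale birational morphism of varieties is an open immersion. Since
$\Gamma\in\mathcal{A}$, the map $\psi$ cannot be \'etale at the generic point of $\Gamma$.
\end{proof}

\section{Non-canonical centers}\label{sec:centers}

In this section, the characteristic is zero and $n$ is even. Unless the field $k$ is
mentioned, we work over its algebraic closure.

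\subsection{Multiplier ideals on a torus}

We use Nadel vanishing in the following form (\cite[Theorem~9.4.8]{La04}). Let $V$ be
smooth and projective, $D$ an effective $\QQ$-divisor, and $B$ a divisor such that $B-D$ is
nef and big. Then $H^1(V,\mathcal{O}_V(K_V+B)\otimes\mathcal{J}(D))=0$.

\begin{lemma}\label{lem:volume}
Let $F$ be a torus with character lattice $\Lambda$. For $i=1,2$, let $c_i$ be a positive
rational number, and let $\mathfrak{a}_i$ be a non-zero ideal generated by Laurent
polynomials with exponents in a polytope $\Delta_i\subset\Lambda_{\RR}$. If the multiplier
ideal $\mathcal{J}(\mathfrak{a}_1^{c_1}\mathfrak{a}_2^{c_2})$ has an isolated zero, then
$$
\vol(c_1\Delta_1+c_2\Delta_2)\geq 1 .
$$
\end{lemma}

\begin{proof}
Replace each $\mathfrak{a}_i^{c_i}$ by $c_i$ times the average of the divisors of many
general linear combinations of its generators. This does not change the multiplier ideal
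(\cite[Section~9.2]{La04}). We obtain a $\QQ$-divisor $D=\frac1\ell\operatorname{div}(f)$
on $F$ such that $\mathcal{J}(D)$ has an isolated zero $z$. Let $\Delta$ be the Newton
polytope of $f$ divided by $\ell$. Then $\Delta\subset c_1\Delta_1+c_2\Delta_2$.

Fix a lattice polytope $R$ of full dimension. Let $V$ be a smooth projective toric
compactification of $F$ whose fan refines the normal fan of $\Delta+R$. Denote by $w$ the
primitive generators of its rays, and by $D_w$ the boundary divisors. For a rational
polytope $\Sigma$, put
$$
D_\Sigma=-\sum_w\min\langle\Sigma,w\rangle\,D_w .
$$
The closure $\overline{D}$ of $D$ is $\QQ$-linearly equivalent to $D_\Delta$, and $D_R$ is
nef and big.

Take $u\in\Lambda_{\QQ}$ and a rational number $t>0$. Put $\Sigma=\Delta+tR+u$ and
$\Theta=\lceil D_\Sigma\rceil-D_\Sigma$. Then $\Theta$ is effective and supported on the
boundary, and
$$
\lceil D_\Sigma\rceil-(\overline{D}+\Theta)\sim_{\QQ}tD_R .
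$$
The point $z$ supports a connected component of the subscheme defined by
$\mathcal{J}(\overline{D}+\Theta)$. By Nadel vanishing, $K_V+\lceil D_\Sigma\rceil$ has a
section that does not vanish at $z$. The space of sections is spanned by characters, so
there is $v\in\Lambda$ with
$$
\langle v,w\rangle\geq 1+\lfloor\min\langle\Sigma,w\rangle\rfloor>\min\langle\Sigma,w\rangle
$$
for all $w$. Hence $v\in\Sigma$.

We have shown that $\Delta+tR+u$ meets $\Lambda$ for all rational $u$ and $t>0$. By
compactness, $\Delta+u$ meets $\Lambda$ for all real $u$. Thus the lattice translates of
$-\Delta$ cover $\Lambda_{\RR}$, and $\vol(\Delta)\geq1$.
\end{proof}

\subsection{The anticanonical polytope}\label{sec:polytope}

Let $X_n$ be the toric Fano variety whose fan is spanned by the faces of the convex hull of
$\boldsymbol{\mu}_n$ in $N_{\RR}$. This fan is $G$-invariant, so $X_n$ is a
compactification of $T$ over $k$. The points of $\boldsymbol{\mu}_n$ form one $G$-orbit.
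Hence all of them are vertices, and the class group of $X_n$ over $k$ has rank one. All
conjugates of a lattice point of the convex hull have absolute value at most $1$. By
Kronecker's theorem such a point is $0$ or lies in $\boldsymbol{\mu}_n$, so $X_n$ is
terminal.

Since $-1\in\boldsymbol{\mu}_n$, the polytope of $-K_{X_n}$ is
$$
\Pi_n=\big\{u\in M_{\RR}\ :\ |\langle u,\xi\rangle|\leq1
\text{ for all }\xi\in\boldsymbol{\mu}_n\big\}.
$$
If $\mathcal{M}\sim_{\QQ}-bK_{X_n}$, then the members of $\mathcal{M}$ are cut out on $T$
by Laurent polynomials with exponents in a fixed translate of $b\Pi_n$.

For any even square-free $m$, we define $\Pi_m$ in the same way, with respect to the
lattice $M_m=\mathrm{Hom}(\ZZ[\zeta_m],\ZZ)$.

\begin{lemma}\label{lem:small}
The polytope $\Pi_m$ contains a basis of $M_m$. If $\theta(m)\geq1100$, then
$\vol(2\Pi_m)<4^{-\varphi(m)}$.
\end{lemma}

\begin{proof}
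Evaluation on $\boldsymbol{\mu}_m$ embeds $M_m$ in $\ZZ^m$. Since
$\ZZ[\zeta_m]=\bigotimes_{p\mid m}\ZZ[\zeta_p]$, the image is the tensor product of the
root lattices $A_{p-1}\subset\ZZ^p$. The tensor products of simple roots form a basis.
Their coordinates are $0$ and $\pm1$, so they lie in $\Pi_m$.

Put $\delta=\varphi(m)$. The lattice $A_{p-1}$ has discriminant $p$. Hence the Euclidean
covolume of $M_m$ is
$$
\Big(\prod_{p\mid m}p^{\frac1{p-1}}\Big)^{\delta/2}.
$$
The polytope $2\Pi_m$ lies in the ball of radius $2\sqrt m$. A ball of radius $\rho$ in
$\RR^\delta$ has Euclidean volume at most $(2\pi\exp(1)\rho^2/\delta)^{\delta/2}$, and
$2\pi\exp(1)<17.1$. Using $\delta/m=\prod_{p\mid m}(1-\frac1p)$, we obtain
$$
\vol(2\Pi_m)\leq\Big(\frac{68.4}{\theta(m)}\Big)^{\delta/2}
<\Big(\frac1{16}\Big)^{\delta/2}.\qedhere
$$
\end{proof}

\subsection{Excluding small centers}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
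Put $\delta=\varphi(m)$ and $q=\varphi(n/m)=d/\delta$. Suppose that the non-canonical locus
in $T$ has an irreducible component $Z$ of dimension $j\leq q/2$.

Let $\mathfrak{b}$ be the base ideal of $\mathcal{M}$ on $T$, and let $h\colon W\to T$ be a
log resolution of $\mathfrak{b}$. Write
$$
K_{W/T}=\sum k_iE_i,\qquad
\mathfrak{b}\mathcal{O}_W=\mathcal{O}_W\Big(-\sum a_iE_i\Big).
$$
As $\mathcal{M}$ is mobile, only exceptional divisors occur. The non-canonical locus is the
union of the sets $h(E_i)$ with $a_i>bk_i$. Let $c$ be the minimum of $bk_i/a_i$ over all
$i$ with $a_i>0$ and $Z\subset h(E_i)$, and assume that it is attained at $i=1$. Then
$0<c<1$. Since $Z$ is a component of the non-canonical locus, we have $h(E_1)=Z$. The pair
$(T,\mathfrak{b}^{c/b})$ is canonical on an open set $U$ that meets $Z$, and $E_1$ has
discrepancy zero for this pair.

We now cut $Z$ down to points. The lattice $N$ is the direct sum of the $q$ \emph{blocks}
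$$
\ZZ[\zeta_m]\,\zeta_{n/m}^{\beta},\qquad 0\leq\beta<q .
$$
It has the basis $\zeta_m^{\alpha}\zeta_{n/m}^{\beta}$, where $0\leq\alpha<\delta$, and
this basis is contained in $\boldsymbol{\mu}_n$. The dual basis gives $d$ coordinates on
$T$. Choose $j$ of them that are algebraically independent on $Z$, and let $F$ be a general
fiber of the projection $T\to\Gm^j$ that they define.

The set $Z\cap F$ is finite, non-empty and contained in $U$. By generic smoothness, $h$
restricts to a log resolution of $\mathfrak{b}_F=\mathfrak{b}\mathcal{O}_F$ with the same
coefficients $k_i$ and $a_i$. Let $z$ be the image of a component of $E_1\cap h^{-1}(F)$,
and let $\mathfrak{m}\subset\mathcal{O}_F$ be the ideal of $z$. The pair
$(F,\mathfrak{b}_F^{c/b})$ is Kawamata log terminal near $z$. On the other hand, the chosen
component has discrepancy at most $-1$ for $(F,\mathfrak{b}_F^{c/b}\mathfrak{m})$.
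Therefore $z$ is an isolated zero of $\mathcal{J}(\mathfrak{b}_F^{c/b}\mathfrak{m})$.

The fiber $F$ is a coset of the subtorus whose cocharacter lattice is spanned by the
remaining $d-j$ basis vectors. We identify $F$ with this subtorus. The $j$ discarded
vectors lie in at most $j$ blocks. So we may group the remaining ones into $q-j$ complete
blocks and $j(\delta-1)$ single vectors. Restriction of characters to $F$ then maps $\Pi_n$
into
$$
\Pi=\Pi_m^{\,q-j}\times[-1,1]^{j(\delta-1)} .
$$
Hence $\mathfrak{b}_F$ has generators with exponents in a translate of $b\Pi$. By
Lemma~\ref{lem:small}, the polytope $\Pi$ contains a basis $\{u_i\}$ of the character
lattice of $F$. So the generators $\chi^{u_i}-\chi^{u_i}(z)$ of $\mathfrak{m}$ have
exponents in $\Pi$. Lemmas~\ref{lem:volume} and~\ref{lem:small} now give
$$
1\leq\vol\big((c+1)\Pi\big)\leq\vol(2\Pi_m)^{q-j}\cdot4^{j(\delta-1)}
<4^{\delta(2j-q)}\leq1 ,
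$$
where the strict inequality uses $q-j\geq1$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $\psi$ be as in Definition~\ref{def:degree}. We view it as a birational map
$\PP\dashrightarrow Y$, and we work over $L$. Homogenize $P_1$ and $P_2$ to forms of degree
$e$. Homogenize $Q_0,\ldots,Q_r$ and cancel their common factor, so that they become
coprime forms of one degree $e'\leq e$. For $r=0$, this means that $Q_0=1$ and $e'=0$.

For a basis $u_1,\ldots,u_d$ of $M$, consider the nowhere vanishing form
$$
\omega=\frac{d\chi^{u_1}}{\chi^{u_1}}\wedge\cdots\wedge\frac{d\chi^{u_d}}{\chi^{u_d}}
$$
on $T_L$. Let $\Omega$ be a nowhere vanishing section of the trivial line bundle
$\mathcal{O}_{\PP^r}(K_{\PP^r})\otimes\mathcal{O}_{\PP^r}(r+1)$. Put
$\eta=\psi^*(\omega\wedge\Omega)$. This is a rational section of
$\mathcal{O}_{\PP}(K_{\PP})\otimes\mathcal{O}_{\PP}((r+1)e')$, and it is non-zero because
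$\psi$ is birational. If $J$ and $J_\infty$ are its divisors of zeros and poles, then
\begin{equation}\label{eq:degree}
\deg J-\deg J_\infty=(r+1)e'-(d+r+1).
\end{equation}

We first bound $J_\infty$. The pull-back of $\Omega$ has no poles. For $u=\sum u_gg\in M$,
we have
$$
\psi^*\chi^u=\prod_{g\in G}\Big(\frac{g(P_1)}{g(P_2)}\Big)^{u_g}.
$$
Hence $\psi^*\omega$ is regular outside the hypersurface $\prod_g g(P_1)g(P_2)=0$, which
has degree $2en$. Along a prime divisor with local equation $t$, every logarithmic
differential is the sum of an integer multiple of $\frac{dt}{t}$ and a regular form. So a
wedge product of such differentials has at most a simple pole. It follows that
$\deg J_\infty\leq2en$, and \eqref{eq:degree} gives
$$
\deg J\leq 2en+(e-1)(r+1)-\varphi(n).
$$

Next, let $\Gamma\in\mathcal{A}$ have a non-trivial stabilizer. By
Lemma~\ref{lem:interior}, near the generic point of $\Gamma$ the map $\psi$ is a morphism
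of smooth varieties whose Jacobian determinant vanishes along $\Gamma$. There $\eta$ is
this determinant times a local generator. Hence $\Gamma$ is a component of $J$. By
Lemma~\ref{lem:orbits},
$$
\deg J\geq\frac{\sigma(n)+\varphi(n)}{2}-n .
$$
The two bounds on $\deg J$ together give
$$
\sigma(n)+3\varphi(n)\leq(4e+2)\,n+2(e-1)(r+1).\qed
$$

\section{Epilogue}

\subsection*{Sarkisov links}

Let $n$ be even with $s$ prime factors. By Lemma~\ref{lem:orbits}, a birational map
$X_n\dashrightarrow\PP^d$ over $k$ contracts at least $2^{s-1}-1$ divisors that are
irreducible over $k$. A Sarkisov link contracts at most one such divisor. So any
decomposition of this map into links has length at least $2^{s-1}-1$.

\subsection*{Open problems}

Main Theorem gives no information for small $n$. In particular, it does not rule out a
parametrization of degree one for $T_{30}$. We also do not know whether the order
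$\log\log n$ in Corollary~\ref{cor:main} can be improved.

We expect Conjecture~\ref{conj:V} to fail when $n$ has many small prime factors. A proof by
the Noether--Fano method cannot consist of exclusions alone, since the units of
$\ZZ[\zeta_n]$ of infinite order give non-biregular birational automorphisms of $X_n$.
After such toric maps are untwisted, two problems remain:
\begin{enumerate}
\item[(1)] to treat the centers in $T_n$ of dimension greater than
$\frac{\varphi(n)}{2\varphi(m)}$;
\item[(2)] to treat the non-toric valuations with centers in the boundary.
\end{enumerate}
Theorem~\ref{thm:centers} holds over the algebraic closure, where $X_n$ is rational. A
solution of these problems must therefore use that the linear system is defined over $k$.

\end{document}
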